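# Exact criteria for initial algebra correspondence: alternation, optimal hypotheses, and a sharp ordinal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kori, Watanabe and Rot gave sufficient "global reachability conditions" under which two initial algebras correspond across an adjunction with a fully faithful adjoint. We strengthen their results in three ways. First, we give a necessary and sufficient condition, valid for every adjunction and every nesting of initial algebras and final coalgebras, and checked at a single test point. Second, under a correspondence, convergence of the first initial chain in $\kappa$ steps forces convergence of the second in $\kappa\cdot\omega$ steps, and this bound is attained for every ordinal $\kappa\ge1$. Third, for every alternation pattern, we determine exactly the Galois connections for which the original reachability conditions suffice.

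## 1. Introduction

Fix an adjunction $L\dashv R$ with $L:\mathcal C\to\mathcal D$, unit $\eta$ and counit $\varepsilon$. Let $\mathcal C_{\rm fix}$ and $\mathcal D_{\rm fix}$ be the full subcategories on which $\eta$ and $\varepsilon$, respectively, are invertible. A full subcategory is *up-closed* if it contains the codomain of every morphism whose domain it contains. *Down-closed* is the dual notion.

A *step* between endofunctors $\Phi$ of $\mathcal C$ and $\Psi$ of $\mathcal D$ is a natural transformation $\rho:L\Phi R\Rightarrow\Psi$. It has mates $\beta:\Phi R\Rightarrow R\Psi$ and $\lambda:L\Phi\Rightarrow\Psi L$. The initial algebras *correspond* if the canonical maps $\mu\Phi\to R(\mu\Psi)$ and $L(\mu\Phi)\to\mu\Psi$ are both invertible.

### Known results

Kori, Watanabe and Rot [1, Cor. III.11] build on Hermida and Jacobs [2]. They show that the $\Phi$-algebras carried by $\mathcal C_{\rm fix}$ form a category equivalent to that of the $L\Phi R$-algebras carried by $\mathcal D_{\rm fix}$. Assuming that both initial algebras exist, they deduce correspondence in two situations.

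* **(K1)** [1, Prop. IV.4]. $R$ is fully faithful, $\Psi=L\Phi R$, and $\mu\Phi\in\mathcal C_{\rm fix}$.
* **(K2)** [1, Prop. V.9]. $L$ is fully faithful, $\beta$ or $\lambda$ is invertible, $\mathcal D$ has colimits of chains, and the initial chain of $\Psi$ converges and lies in $\mathcal D_{\rm fix}$. If $\mathcal D_{\rm fix}$ is down-closed, the last requirement follows from $\mu\Psi\in\mathcal D_{\rm fix}$.

The conditions $\mu\Phi\in\mathcal C_{\rm fix}$ and $\mu\Psi\in\mathcal D_{\rm fix}$ are their *global reachability conditions*. They ask whether the framework extends to linear-time properties beyond reachability. Such properties, for example Büchi and parity conditions, are expressed by alternating fixed points [3].

Three other results are relevant.

* Capretta, Uustalu and Vene [4] showed that steps transport recursive coalgebras along left adjoints; see also [5].
* For one least fixed point and a Galois insertion, Ranzato [6] characterised exactness of the abstraction by abstract inductive invariants.
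* For alternating fixed points on complete lattices, Baldan, König and Padoan [7] gave sufficient conditions for exactness. These require commutation at all arguments, together with strictness and continuity of the adjoints, or the duals of these properties.

### New results

**Theorem A** characterises correspondence for any adjunction, any step, and any word $\sigma\in\{\mu,\nu\}^n$ of fixed point operators. The test point takes its $\mu$-coordinates from $\Phi$ and its $\nu$-coordinates from $\Psi$. No faithfulness, continuity or commutation is assumed. This answers the question of [1] for semantics given by alternating fixed points.

**Theorem B** shows that convergence of initial chains transfers from $\Phi$ to $\Psi$, with the optimal bound $\kappa\mapsto\kappa\cdot\omega$. In particular, even under (K1), an iteration of length $\omega$ can correspond to one of length exactly $\omega^2$.

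**Theorem C** classifies, for each $\sigma$ and each of the three settings in (K1) and (K2), the Galois connections for which the plain reachability condition implies correspondence.

**Theorem D** weakens down-closedness in (K2), in arbitrary categories, to a condition that is necessary on complete lattices.

The case $\sigma=\mu$ of Theorem A already contains (K1) and (K2); see Corollary 3. That case is a short consequence of the argument of [4], and its lattice version is essentially in [6]. The contributions claimed here are the alternating case and Theorems B–D, which to my knowledge are new. We use the axiom of choice.

## 2. Links and the comparison map

We use the bimodule view of steps, as in [5]. A *link* $u:X\rightsquigarrow Y$ is a pair of adjoint transposes $u^\flat:X\to RY$ and $u^\sharp:LX\to Y$. Given $f:X'\to X$ and $g:Y\to Y'$, the link $g\cdot u\cdot f$ has components $Rg\circ u^\flat\circ f$ and $g\circ u^\sharp\circ Lf$.

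A link is a *match* if both components are invertible. Since $u^\flat=Ru^\sharp\circ\eta_X$ and $u^\sharp=\varepsilon_Y\circ Lu^\flat$,

$$
\begin{aligned}
u\text{ is a match}&\iff u^\sharp\text{ is invertible and }X\in\mathcal C_{\rm fix}\\
&\iff u^\flat\text{ is invertible and }Y\in\mathcal D_{\rm fix}.
\end{aligned}\tag{1}
$$

Let $\ell_X:X\rightsquigarrow LX$ and $r_Y:RY\rightsquigarrow Y$ be the links with $\ell_X^\sharp=\mathrm{id}$ and $r_Y^\flat=\mathrm{id}$. Every link satisfies $u=u^\sharp\cdot\ell_X=r_Y\cdot u^\flat$.

Now let $\Phi:\mathcal C^n\to\mathcal C$ and $\Psi:\mathcal D^n\to\mathcal D$ be functors. A *step* is a natural transformation $\rho:L\Phi R^n\Rightarrow\Psi$, where $R^n$ applies $R$ in each coordinate. When $\Psi=L\Phi R^n$ we always take $\rho=\mathrm{id}$.

A step sends links $u_i:X_i\rightsquigarrow Y_i$ to the link $\rho(\vec u):\Phi\vec X\rightsquigarrow\Psi\vec Y$ given by

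$$\rho(\vec u)^\sharp=\rho_{\vec Y}\circ L\Phi(\vec u^{\,\flat}).$$

Naturality gives

$$\rho(\vec g\cdot\vec u\cdot\vec f)=\Psi\vec g\cdot\rho(\vec u)\cdot\Phi\vec f.\tag{2}$$

Conversely, any operation on links satisfying (2) comes from the step $\rho_{\vec Y}=\rho(r_{\vec Y})^\sharp$. The mates are $\beta_{\vec Y}=\rho(r_{\vec Y})^\flat$ and $\lambda_{\vec X}=\rho(\ell_{\vec X})^\sharp$.

The setting is self-dual. Passing to opposite categories exchanges $\mathcal C$ with $\mathcal D$, $L$ with $R$, $\Phi$ with $\Psi$, $\flat$ with $\sharp$, and $\mu$ with $\nu$.

**Lemma 1.** *Let $n=1$ and let $(A,a)$ be an initial $\Phi$-algebra.*

1. *For each $\Psi$-algebra $(B,b)$, exactly one link $h:A\rightsquigarrow B$ satisfies*
$$h\cdot a=b\cdot\rho(h).\tag{3}$$
2. *If $\lambda_A$ is invertible, then $(LA,\,La\circ\lambda_A^{-1})$ is an initial $\Psi$-algebra.*
3. *If $(B,b)$ is initial, then $h$ is a match if and only if $\rho(\ell_A)$ is a match.*

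*Proof.* By (2), the two equivalent forms of (3) are

$$h^\flat\circ a=Rb\circ\beta_B\circ\Phi h^\flat,\qquad h^\sharp\circ La=b\circ\Psi h^\sharp\circ\lambda_A.\tag{4}$$

The first has a unique solution by initiality of $A$, which proves 1. If $\lambda_A$ is invertible, the second says that $h^\sharp$ is a homomorphism out of $(LA,La\circ\lambda_A^{-1})$. This proves 2.

Let $(B,b)$ be initial. If $\lambda_A$ is invertible, then $h^\sharp$ is a homomorphism between initial algebras, so it is invertible. Conversely, $a$ and $b$ are invertible by Lambek's lemma, so if $h^\sharp$ is invertible then (4) shows that $\lambda_A$ is invertible. The sources $A$ and $\Phi A$ of the two links are isomorphic. Hence (1) gives 3. ∎

Dually, suppose that $(A,a^{-1})$ and $(B,b^{-1})$ are final coalgebras. Then (3) again has a unique solution, and it is a match if and only if $\rho(r_B)$ is a match.

For initial algebras, "$h$ is a match" is exactly the correspondence of [1, Defs. IV.1 and V.1]. Those definitions require that $A\in\mathcal C_{\rm fix}$ and that $(B,b\circ\rho_B)$ be initial among the $L\Phi R$-algebras carried by $\mathcal D_{\rm fix}$. The equivalence of [1] sends this algebra to $(RB,Rb\circ\beta_B)$. So the requirement is that $A\in\mathcal C_{\rm fix}$, $B\in\mathcal D_{\rm fix}$, and $h^\flat$ is invertible.

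### Alternating fixed points

Fix $\sigma=\sigma_1\cdots\sigma_n\in\{\mu,\nu\}^n$ with $n\ge1$. Define functors $\Phi_i:\mathcal C^i\to\mathcal C$ by

$$\Phi_n=\Phi,\qquad \Phi_{i-1}(\vec X)=\sigma_iZ.\,\Phi_i(\vec X,Z).$$

Here $\mu$ takes the initial algebra and $\nu$ the final coalgebra. Put $\sigma\Phi=\Phi_0$, and define $\Psi_i$ and $\sigma\Psi$ likewise. Whenever we use this notation, we assume that these algebras and coalgebras exist. On complete lattices they always do.

Lambek's lemma and induction on $i$ give

$$\sigma\Phi\cong\Phi_i(\sigma\Phi,\dots,\sigma\Phi)\qquad(0\le i\le n),\tag{5}$$

and similarly for $\Psi$.

**Lemma 2.** *There are unique steps $\rho^i$ between $\Phi_i$ and $\Psi_i$ such that $\rho^n=\rho$ and $h=\rho^{i-1}(\vec u)$ solves*

$$h\cdot a=b\cdot\rho^i(\vec u,h).$$

*Here $a:\Phi_i(\vec X,\Phi_{i-1}\vec X)\to\Phi_{i-1}\vec X$ and $b:\Psi_i(\vec Y,\Psi_{i-1}\vec Y)\to\Psi_{i-1}\vec Y$ are the structure isomorphisms.*

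*Proof.* Use downward induction on $i$. For fixed $\vec u$, the operation $\rho^i(\vec u,-)$ satisfies (2). It is therefore a unary step, and $h$ exists uniquely by Lemma 1 or its dual.

It remains to verify (2) for $\rho^{i-1}$. Take $\vec f:\vec X'\to\vec X$ and $\vec g:\vec Y\to\vec Y'$, and put $f_0=\Phi_{i-1}\vec f$ and $g_0=\Psi_{i-1}\vec g$. For either value of $\sigma_i$, these morphisms satisfy

$$f_0\circ a'=a\circ\Phi_i(\vec f,f_0),\qquad g_0\circ b=b'\circ\Psi_i(\vec g,g_0).$$

By (2) for $\rho^i$,

$$(g_0\cdot h\cdot f_0)\cdot a'=b'\cdot\rho^i(\vec g\cdot\vec u\cdot\vec f,\ g_0\cdot h\cdot f_0).$$

Uniqueness gives $\rho^{i-1}(\vec g\cdot\vec u\cdot\vec f)=g_0\cdot h\cdot f_0$. ∎

The *comparison link* is $\rho^0:\sigma\Phi\rightsquigarrow\sigma\Psi$. We say that **$\sigma$-correspondence** holds if it is a match. On posets this means that $L(\sigma\Phi)=\sigma\Psi$ and $\sigma\Phi=R(\sigma\Psi)$.

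## 3. A one-point criterion

Define the *test point*, a tuple of links $u_i:X_i\rightsquigarrow Y_i$, successively for $i=1,\dots,n$:

$$
\begin{array}{llll}
\sigma_i=\mu:&X_i=\Phi_{i-1}(X_1,\dots,X_{i-1}),&Y_i=LX_i,&u_i=\ell_{X_i};\\
\sigma_i=\nu:&Y_i=\Psi_{i-1}(Y_1,\dots,Y_{i-1}),&X_i=RY_i,&u_i=r_{Y_i}.
\end{array}
$$

**Theorem A.** *For any adjunction, step and word $\sigma$, the following are equivalent.*

* *(a) $\sigma$-correspondence holds.*
* *(b) The single link $\rho(u_1,\dots,u_n)$ is a match.*
* *(c) The component $\rho_{\vec Y}$ is invertible, and $\mathcal C_{\rm fix}$ contains $\Phi\vec X$ and every $X_i$ with $\sigma_i=\mu$.*

*Proof.* Put $h_i=\rho^i(u_1,\dots,u_i)$ for $0\le i\le n$. Consider the unary step $\rho^i(u_1,\dots,u_{i-1},-)$ between

$$\Phi_i(X_1,\dots,X_{i-1},-)\quad\text{and}\quad\Psi_i(Y_1,\dots,Y_{i-1},-).$$

This is a step whether or not $u_1,\dots,u_{i-1}$ are matches. Its comparison link for $\sigma_i$ is $h_{i-1}$.

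If $\sigma_i=\mu$, then $X_i$ is the initial algebra of the first functor, and Lemma 1(3) applies. If $\sigma_i=\nu$, then $Y_i$ is the final coalgebra of the second, and the dual applies. In both cases, $h_{i-1}$ is a match if and only if $h_i$ is. This proves (a)⇔(b).

Assume (a), so that every $h_i$ is a match. The source of $h_n$ is $\Phi\vec X$, and the source of $h_{i-1}$ is $X_i$ when $\sigma_i=\mu$. By (1), these objects lie in $\mathcal C_{\rm fix}$. Every $u_i^\flat$ is then invertible, being $\eta_{X_i}$ when $\sigma_i=\mu$ and an identity otherwise. Since

$$h_n^\sharp=\rho_{\vec Y}\circ L\Phi(\vec u^{\,\flat}),$$

the component $\rho_{\vec Y}$ is invertible. This proves (c).

Conversely, under (c) the same formula shows that $h_n^\sharp$ is invertible, and (1) gives (b). ∎

**Corollary 3.** *Let $n=1$, and assume only that $A=\mu\Phi$ exists. Then $\mu\Psi$ exists and corresponds to $A$ if and only if $\eta_A$ and $\rho_{LA}$ are invertible. In particular:*

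1. *If $\Psi=L\Phi R$, the condition is $A\in\mathcal C_{\rm fix}$, for every adjunction.*
2. *If $L$ is fully faithful and $\beta$ is invertible, the condition is $\Psi LA\in\mathcal D_{\rm fix}$.*
3. *If $L$ is fully faithful and $\lambda$ is invertible, the condition always holds (as also follows from [2]).*

*Proof.* We have $\lambda_A=\rho_{LA}\circ L\Phi\eta_A$ and $\rho_{LA}=\varepsilon_{\Psi LA}\circ L\beta_{LA}$. Existence follows from Lemma 1(2), and the rest from Theorem A. ∎

Thus (K1) needs neither full faithfulness nor the existence of the second initial algebra. In (K2), all hypotheses about chains reduce to a condition on at most one object.

**Corollary 4.** *Let $\Psi=L\Phi R^n$, and let $\mathcal C_{\rm fix}$ be up-closed. Then, for every $\sigma$, correspondence holds if and only if $\sigma\Phi\in\mathcal C_{\rm fix}$.*

*Proof.* Necessity follows from (1). Suppose that $A=\sigma\Phi\in\mathcal C_{\rm fix}$.

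Given morphisms $A\to X_j$ for $j<i$, equation (5) gives a morphism $A\to\Phi_{i-1}(X_1,\dots,X_{i-1})$. If $\sigma_i=\mu$, its codomain is $X_i$. If $\sigma_i=\nu$, its codomain maps to $X_i$ by $h_{i-1}^\flat$.

So $A$ maps to every $X_i$, and by (5) also to $\Phi\vec X$. All these objects lie in $\mathcal C_{\rm fix}$, and Theorem A(c) applies. ∎

### Two illustrations

The following probabilistic facts are elementary. They show what the test point means.

**Büchi objectives.** Take a finite Markov chain $(S,P)$ and a set $T\subseteq S$. Let $\mathcal C=[0,1]^S$ and $\mathcal D=\{0,1\}^S$, with $R$ the inclusion and $L$ rounding up. Put $\sigma=\nu\mu$ and

$$\Phi(x,y)(s)=\sum_{s'\in T}P(s,s')x(s')+\sum_{s'\notin T}P(s,s')y(s'),\qquad\Psi=L\Phi R^2.$$

Then $\sigma\Phi$ is the probability of visiting $T$ infinitely often. Also $\sigma\Psi$ is the indicator of the set $E$ of states having some path that does so.

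The test point has $X_1=1_E$, and $X_2=\Phi(X_1,X_2)$ is the probability of visiting $T\cap E$ at a positive time. The support of $X_2$ is $E$. By Theorem A, the two semantics agree exactly when such a visit is almost sure from every state of $E$.

The condition $\sigma\Phi\in\mathcal C_{\rm fix}$ is not enough. Let $T=\{s\}$, where $s$ loops with probability $1/2$ and otherwise enters a sink. Then $\sigma\Phi=0\in\mathcal C_{\rm fix}$, but $E=\{s\}$.

**Rewards.** The reward adjunction of [1] has $\mathcal C=([0,1]\times[0,\infty])^S$, $L=\pi_2$ and $Rv=(1,v)$. Here $\mathcal C_{\rm fix}$ is up-closed. For a reward function $w\ge0$, put

$$\Phi'(z,x,y)=(p,\ w\,p+P\pi_2z),\qquad\text{where }p=\Phi(\pi_1x,\pi_1y).$$

The $\mu\nu\mu$-solution consists of the Büchi probability and the expected reward collected on Büchi paths. The operator $L\Phi'R^3$ is the total-reward operator $(z,x,y)\mapsto w+Pz$. By Corollary 4, correspondence holds exactly when the Büchi condition is almost sure from every state.

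## 4. The sharp convergence bound

Assume in this section that $\mathcal C$ and $\mathcal D$ have colimits of chains, including the empty chain.

The *initial chain* $(W_i,w_{i,j})$ of $\Psi$ has $W_0=0$, $W_{i+1}=\Psi W_i$ and $w_{i+1,j+1}=\Psi w_{i,j}$, with colimits at limit ordinals. It *converges in $i$ steps* if $w_{i,i+1}$ is invertible. We use two standard facts [8]:

* If the chain converges in $i$ steps, then $(W_i,w_{i,i+1}^{-1})$ is an initial algebra.
* Every algebra $(B,b)$ induces a cocone $c_i:W_i\to B$ with $c_{i+1}=b\circ\Psi c_i$.

**Theorem B.** *Suppose that the initial chain of $\Phi$ converges in $\kappa$ steps and that $\lambda_{\mu\Phi}$ is invertible, as it is whenever correspondence holds. Then the initial chain of $\Psi$ converges in $\kappa\cdot\omega$ steps.*

*For every ordinal $\kappa\ge1$, there is an instance of (K1) in which the least convergence ordinals of $\Phi$ and $\Psi$ are exactly $\kappa$ and $\kappa\cdot\omega$.*

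Put $\delta=\kappa\cdot\omega$. Then $\kappa+\delta=\delta$. For $i<\delta$ we have $i<\kappa+i<\delta$, as one sees by choosing $p<\omega$ with $\kappa\cdot p\le i<\kappa\cdot(p+1)$.

### Proof of the upper bound

Let $(V_i,v_{i,j})$ be the initial chain of $\Phi$, and put $A=V_\kappa$ and $a=v_{\kappa,\kappa+1}^{-1}$. By Lemma 1(2), $B=LA$ with $b=La\circ\lambda_A^{-1}$ is an initial $\Psi$-algebra.

Since $L$ preserves colimits and $\lambda$ is natural, there is a morphism of chains $\theta_i:LV_i\to W_i$. It is given by $\theta_{i+1}=\Psi\theta_i\circ\lambda_{V_i}$ at successors, and by the universal property of colimits elsewhere. Compatibility with the connecting map at $\kappa$ gives

$$w_{\kappa,\kappa+1}\circ\theta_\kappa=\theta_{\kappa+1}\circ La^{-1}=\Psi\theta_\kappa\circ b^{-1}.$$

For $j\ge\kappa$, put $s_j=w_{\kappa,j}\circ\theta_\kappa:B\to W_j$. Composing the last equation with $\Psi w_{\kappa,j}$ gives

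$$s_{j+1}=\Psi s_j\circ b^{-1}.$$

Let $(c_i)$ be the cocone induced by $(B,b)$. We claim that

$$s_{\kappa+i}\circ c_i=w_{i,\kappa+i}\qquad\text{for all ordinals }i.\tag{6}$$

For $i=0$, the domain is initial. At a successor,

$$s_{\kappa+i+1}\circ c_{i+1}=\Psi(s_{\kappa+i}\circ c_i)=\Psi w_{i,\kappa+i}=w_{i+1,\kappa+i+1}.$$

At a limit $i$, precompose with the colimit injections $w_{j,i}$ for $j<i$. This gives

$$s_{\kappa+i}\circ c_j=w_{\kappa+j,\kappa+i}\circ s_{\kappa+j}\circ c_j=w_{j,\kappa+i},$$

as required. This proves (6).

Taking $i=\delta$ yields $s_\delta\circ c_\delta=\mathrm{id}$. The other composite $q=c_\delta\circ s_\delta$ satisfies

$$q=c_{\delta+1}\circ s_{\delta+1}=b\circ\Psi q\circ b^{-1}.$$

It is an endomorphism of the initial algebra, so it is the identity. Thus $c_\delta$ is invertible. Hence so are $c_{\delta+1}=b\circ\Psi c_\delta$ and $w_{\delta,\delta+1}=c_{\delta+1}^{-1}\circ c_\delta$. ∎

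In a poset, $s_\kappa$ and $c_\kappa$ are already mutually inverse. Sharpness therefore requires a category that is not a poset.

### Proof of sharpness

Let $K=\{0,\dots,\kappa\}$ with its usual order, and write $\alpha^+=\min(\alpha+1,\kappa)$. Let $\mathbf{Ab}$ be the category of abelian groups. Put

$$\mathcal C=K\times K\times\mathbf{Ab},\qquad\mathcal D=K\times\mathbf{Ab},$$

$$L(\gamma,\alpha,M)=(\alpha,M),\qquad R(\alpha,M)=(\kappa,\alpha,M).$$

Then $L\dashv R$, and $R$ is fully faithful.

Define $J:K\times K\to\mathbf{Ab}$ to be $\mathbb Z$ on $\{(\kappa,\alpha):\alpha<\kappa\}$ and $0$ elsewhere. Morphisms within this set go to identities, and all other morphisms go to zero. The set is order-convex, so $J$ is a functor. Put

$$\Phi(\gamma,\alpha,M)=\bigl(\gamma^+,\ \alpha^+,\ J(\gamma,\alpha)\oplus M^\delta\bigr),$$

where $M^\delta$ is the product of copies of $M$ indexed by the ordinals below $\delta$.

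Since $J(\alpha,\alpha)=0$, the initial chain of $\Phi$ is $V_i=(\min(i,\kappa),\min(i,\kappa),0)$. It first converges at $\kappa$, and $\mu\Phi=(\kappa,\kappa,0)\in\mathcal C_{\rm fix}$. Hence $\Psi=L\Phi R$ has initial algebra $(\kappa,0)$, and (K1) holds.

The initial chain of $\Psi$ has the form $W_i=(\min(i,\kappa),M_i)$, where

$$M_{i+1}=J(\kappa,\min(i,\kappa))\oplus M_i^\delta.$$

Write $m_{i,j}:M_i\to M_j$ for its connecting homomorphisms. We prove by induction on $i$ that

$$m_{i,j}\ne0\qquad\text{whenever }1\le i<\delta\text{ and }i\le j<\kappa+i.\tag{7}$$

We use the fact that an element vanishes in a chain colimit of abelian groups only if it vanishes at some stage.

*Case $i=1$.* Here $j\le\kappa$. The generator of $M_1=\mathbb Z$ has nonzero image in $M_{l+1}$ for every $l<j$. Hence it has nonzero image in $M_j$.

*From $i\ge1$ to $i+1$.* Let $i+1\le j\le\kappa+i$. For each $l$ with $i\le l<j$, induction gives $x_l\in M_i$ with $m_{i,l}(x_l)\ne0$. Put $x_l=0$ for all other $l<\delta$, and let

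$$x=(0,(x_l)_{l<\delta})\in M_{i+1}.$$

For $i\le l<j$, the image of $x$ in $M_{l+1}$ has $l$-th coordinate $m_{i,l}(x_l)\ne0$. Hence its image in $M_j$ is nonzero.

*Limit $i$.* Choose $1\le l<i$ with $j<\kappa+l$. Then $m_{l,j}$ is nonzero and factors through $m_{i,j}$.

This proves (7). Taking $j=i$ gives $M_i\ne0$ for $1\le i<\delta$. Convergence at some $i<\delta$ would give $W_{i+1}\cong\mu\Psi=(\kappa,0)$, a contradiction. By the upper bound, the least convergence ordinal is $\delta$. ∎

## 5. When the plain reachability condition suffices

In this section $\mathcal C$ and $\mathcal D$ are complete lattices, and all maps are monotone. For a fixed Galois connection and word $\sigma$, consider three assertions. In II and III we assume that $L$ is fully faithful, that is, injective.

* **I.** For all $\Phi$, with $\Psi=L\Phi R^n$: if $\sigma\Phi\in\mathcal C_{\rm fix}$, then correspondence holds.
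* **II.** For all $\Phi,\Psi$ with $\Phi R^n=R\Psi$: if $\sigma\Psi\in\mathcal D_{\rm fix}$, then correspondence holds.
* **III.** For all $\Phi,\Psi$ with $L\Phi=\Psi L^n$: if $\sigma\Psi\in\mathcal D_{\rm fix}$, then correspondence holds.

Put $e=LR\top$, the largest element of $\mathcal D_{\rm fix}$. We need two conditions on the connection.

* **(F)** If $R$ is constant on a nonempty chain $Z$ below $e$, then it takes the same value at $\bigvee Z$.
* **(M)** The meet in $\mathcal D$ of every nonempty chain in $\mathcal D_{\rm fix}$ lies in $\mathcal D_{\rm fix}$.

**Theorem C.** *The three assertions are classified as follows.*

| Assertion | Holds for every connection if | For any other $\sigma$, holds if and only if |
|---|---|---|
| I | $\sigma\in\mu^*$ | $\mathcal C_{\rm fix}$ is up-closed |
| II | $\sigma\in\nu^*$ | (F) holds |
| III | $\sigma\in\nu^*\mu^*$ | (M) holds |

The counterexamples below adapt Davis's construction of monotone maps without fixed points [9]. The idea of looking for a fixed point inside a fibre also appears in [10].

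### The middle column

In I with $\sigma\in\mu^*$, equation (5) gives $X_i=\Phi\vec X=\sigma\Phi$. Apply Theorem A(c).

In II with $\sigma\in\nu^*$, it gives $Y_i=\Psi\vec Y=\sigma\Psi\in\mathcal D_{\rm fix}$. Moreover $\rho(\vec u)^\flat=\beta_{\vec Y}$ is invertible. Apply (1) and Theorem A(b).

In III with $\sigma\in\nu^*\mu^*$, we have $Y_i=\sigma\Psi\in\mathcal D_{\rm fix}$ at every $\nu$-index. So every $u_i^\sharp$ is invertible, and hence so is $\rho(\vec u)^\sharp=\Psi(\vec u^{\,\sharp})\circ\lambda_{\vec X}$. Since $\mathcal C_{\rm fix}=\mathcal C$, (1) and Theorem A(b) apply again.

### The last column for I

Sufficiency is Corollary 4.

For necessity, suppose that $p\in\mathcal C_{\rm fix}$ and $p\le x<RLx$. Define

$$f(y)=\begin{cases}x&\text{if }y\ge RLx,\\ p&\text{otherwise.}\end{cases}$$

This map is monotone, and its only fixed point is $p$. On the other hand, $Lx$ is a fixed point of $LfR$.

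Choose $i$ with $\sigma_i=\nu$, and put $\Phi(\vec y)=f(y_i)$. Then $\sigma\Phi=p\in\mathcal C_{\rm fix}$, while $R(\sigma\Psi)\ge RLx>p$. So I fails.

### A reduction for II and III

Identify $\mathcal C$ with $\mathcal D_{\rm fix}\subseteq\mathcal D$. Then $\mathcal C$ is closed under all joins, and $Ry$ is the largest element of $\mathcal C$ below $y$. Correspondence means $\sigma\Phi=\sigma\Psi$.

Let $\mathcal D'=\{y\in\mathcal D:y\le e\}$, and define $\Psi'(\vec y)=\Psi(\vec y)\wedge e$ on $\mathcal D'$. The inclusion $\mathcal D'\to\mathcal D$ has right adjoint $-\wedge e$ and has down-closed image. The dual of Corollary 4 therefore gives

$$\sigma\Psi\le e\ \Longrightarrow\ \sigma\Psi'=\sigma\Psi.\tag{8}$$

### The last column for II

*Sufficiency.* Assume (F). Let $f:\mathcal D'\to\mathcal D'$ and $g:\mathcal C\to\mathcal C$ satisfy $Rf=gR$. We claim that

$$R(\nu f)=\nu g\quad\text{and}\quad R(\mu f)=\mu g.$$

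The map $R$ sends fixed points of $f$ to fixed points of $g$. So $R(\nu f)\le\nu g$ and $\mu g\le R(\mu f)$.

Every fixed point $p$ of $g$ satisfies $p=Rf(p)\le f(p)$. Taking $p=\nu g$ gives $\nu g\le\nu f$, and hence $\nu g\le R(\nu f)$.

Now take $p=\mu g$. The transfinite iteration of $f$ from $p$ is ascending. It stays in the fibre $R^{-1}(p)$, by $Rf=gR$ at successors and by (F) at limits. It therefore reaches a fixed point $y$ with $Ry=p$. Thus $R(\mu f)\le Ry=\mu g$, which proves the claim.

Since $R(y\wedge e)=Ry$, we have $R\Psi'=\Phi R^n$. Applying the claim to one variable at a time gives $R(\sigma\Psi')=\sigma\Phi$. If $\sigma\Psi\in\mathcal C$, then (8) yields $\sigma\Phi=R(\sigma\Psi)=\sigma\Psi$.

*Necessity.* Suppose that $R$ has the constant value $p$ on a nonempty chain $Z$ below $e$, but $R(\bigvee Z)>p$. In particular $p<e$. Passing to a cofinal subset, we may assume that $Z$ is well-ordered. Define maps on $\mathcal D$ and $\mathcal C$, respectively, by

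$$
f(y)=\begin{cases}\min\{z\in Z:z\not\le y\}&\text{if }Ry\le p,\\ e&\text{otherwise,}\end{cases}
\qquad
g(x)=\begin{cases}p&\text{if }x\le p,\\ e&\text{otherwise.}\end{cases}
$$

The set in the first case is nonempty, since $\bigvee Z\le y$ would give $Ry>p$. This set shrinks as $y$ grows, and $f\le e$, so $f$ is monotone. By construction $Rf=gR$.

In the first case $f(y)\not\le y$. Hence $e$ is the only fixed point of $f$, whereas $\mu g=p$.

Choose $i$ with $\sigma_i=\mu$, and put $\Psi(\vec y)=f(y_i)$ and $\Phi(\vec x)=g(x_i)$. Then $\sigma\Psi=e\in\mathcal D_{\rm fix}$, but $\sigma\Phi=p\ne e$. So II fails.

### The last column for III

Here $\Phi$ is the restriction of $\Psi$, and also of $\Psi'$, to $\mathcal C^n$.

*Sufficiency.* Assume (M), and let $f:\mathcal D'\to\mathcal D'$ map $\mathcal C$ into itself. The ascending iteration of $f$ from $\bot$ stays in $\mathcal C$, which is closed under joins. The descending iteration from $e$ stays in $\mathcal C$ by (M).

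Hence $\mu f$ and $\nu f$ lie in $\mathcal C$, and they are the extremal fixed points of $f|_{\mathcal C}$. By downward induction on $i$, each $\Psi'_i$ restricts to $\Phi_i$. So $\sigma\Psi'=\sigma\Phi$, and (8) gives the result.

*Necessity.* Let $Z\subseteq\mathcal C$ be a nonempty chain with $m=\bigwedge Z\notin\mathcal C$. Passing to a coinitial subset, we may assume that every nonempty subset of $Z$ has a maximum. Put $p=Rm$, so that $p<m<e$. Define

$$d(y)=\begin{cases}y&\text{if }y\le m,\\ \max\{z\in Z:y\not\le z\}&\text{otherwise.}\end{cases}$$

The set in the second case is nonempty, lies above $m$, and grows with $y$. So $d$ is monotone. Also $d\le e$ and $d(\mathcal C)\subseteq\mathcal C$.

The fixed points of $d$ are exactly the elements below $m$. Its greatest fixed point is therefore $m$ in $\mathcal D$ and $p$ in $\mathcal C$.

Since $\sigma\notin\nu^*\mu^*$, there are $i<j$ with $\sigma_i=\mu$ and $\sigma_j=\nu$. Put

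$$\Psi(\vec y)=\begin{cases}d(y_j)&\text{if }y_i\le p,\\ e&\text{otherwise,}\end{cases}$$

and let $\Phi$ be its restriction to $\mathcal C^n$.

Binding $y_j$ gives $e$ when $y_i\not\le p$. When $y_i\le p$, it gives $m$ in $\mathcal D$ and $p$ in $\mathcal C$. Since $m\not\le p$, binding $y_i$ gives $\sigma\Psi=e\in\mathcal D_{\rm fix}$, but $\sigma\Phi=p$. So III fails.

This completes the proof of Theorem C. ∎

## 6. Condition (F) in arbitrary categories

For arbitrary categories, we read (F) as follows.

> **(F)** Suppose that $R$ inverts the connecting maps of a nonempty ordinal-indexed chain in $\mathcal D$, and that the colimit of the chain has a morphism to an object of $\mathcal D_{\rm fix}$. Then $R$ inverts the colimit injections.

On complete lattices this is the earlier condition. It holds whenever $R$ preserves colimits of nonempty chains. It also holds whenever $\mathcal D_{\rm fix}$ is down-closed, because the chain then lies in $\mathcal D_{\rm fix}$, where $R$ reflects isomorphisms.

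**Theorem D.** *Let $n=1$, let $L$ be fully faithful, and let $\beta$ be invertible. Suppose that $\mu\Phi$ exists, that $\mathcal D$ has colimits of chains, and that the initial chain of $\Psi$ converges. If (F) holds, then correspondence holds if and only if $\mu\Psi\in\mathcal D_{\rm fix}$.*

*Proof.* Let $(A,a)$ and $(B,b)$ be the initial algebras, and let $h$ be the comparison link. By (1), it suffices to prove that $h^\flat$ is invertible.

Every $\Psi$-coalgebra $(U,\gamma)$ generates a chain of coalgebras $(U_j,\gamma_j)$, functorially in $(U,\gamma)$. Start with $(U,\gamma)$ and put $(U_{j+1},\gamma_{j+1})=(\Psi U_j,\Psi\gamma_j)$, with connecting map $\gamma_j$. At limits take colimits, which are computed in $\mathcal D$. For $U=0$ this is the initial chain. If $\gamma$ is invertible, so are all connecting maps.

Take $U=LA$ and $\gamma=\lambda_A\circ La^{-1}$, and write $t_j:U\to U_j$ for the connecting maps. By (4), $h^\sharp$ is a coalgebra morphism from $(U,\gamma)$ to $(B,b^{-1})$. Functoriality gives coalgebra morphisms $q_j:U_j\to B$ with $q_j\circ t_j=h^\sharp$.

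We show that $R$ inverts every $t_j$. The $\flat$-component of the link $\rho(\ell_A)\cdot a^{-1}$ is

$$R\gamma\circ\eta_A=\beta_{LA}\circ\Phi\eta_A\circ a^{-1}.\tag{9}$$

Since $\eta$ and $\beta$ are invertible, $R$ inverts $\gamma$. Since $R\Psi\cong\Phi R$, the functor $\Psi$ preserves the class of maps inverted by $R$. The successor step now follows from $t_{j+1}=\Psi t_j\circ\gamma$.

At a limit $j$, all earlier connecting maps are inverted by $R$, by two-out-of-three. We may assume $B\in\mathcal D_{\rm fix}$, since otherwise both sides of the asserted equivalence are false by (1). Then $q_j$ shows that (F) applies, so $R$ inverts $t_j$.

Let the initial chain converge in $\kappa$ steps. The coalgebra morphism $0\to U$ induces a coalgebra morphism $p:B\cong W_\kappa\to U_\kappa$. The composite $q_\kappa\circ p$ is a coalgebra endomorphism of $(B,b^{-1})$, hence an algebra endomorphism of $(B,b)$. It is therefore the identity.

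The functor $R$ lifts to coalgebras by $(V,\xi)\mapsto(RV,\beta_V^{-1}\circ R\xi)$. By (9), $\eta_A$ is a coalgebra isomorphism from $(A,a^{-1})$ to the lift of $(U,\gamma)$. Hence

$$h^\flat=Rq_\kappa\circ Rt_\kappa\circ\eta_A$$

has the section $s=\eta_A^{-1}\circ(Rt_\kappa)^{-1}\circ Rp$ in the category of $\Phi$-coalgebras. The composite $s\circ h^\flat$ is an endomorphism of $(A,a^{-1})$, so it is the identity by initiality of $(A,a)$. Thus $h^\flat$ is invertible. ∎

By Theorem C with $\sigma=\mu$, no weaker condition on the adjunction can replace (F) on complete lattices. We do not claim necessity for general categories.

The convergence hypothesis cannot simply be dropped from Theorem D. Let $\mathcal D$ be the ordinals with a top element adjoined, and let $L$ be the inclusion of $\mathcal C=\{0,\top\}$. Take $\Phi=\mathrm{id}$, and let $\Psi$ be the successor map with $\Psi\top=\top$. All other hypotheses hold and $\mu\Psi=\top\in\mathcal D_{\rm fix}$, but $\mu\Phi=0$.
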